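\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\ze}{\zeta}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\DT}{\widetilde{\mathbf{D}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathbb{G}_\mu}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the stability of certain spin models]{A short proof of the stability of certain spin models in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large-data local regularity and stability theorems of Bejenaru, Ionescu, and Kenig for the Ishimori system and the incompressible spin fluid, with spherical or hyperbolic target. The blow-up criterion and the stability bound both follow from one estimate for a linearized equation. No frequency decomposition is used.
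\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper concerns a family of four spin models in the plane. The best known is the hyperbolic-elliptic system of Ishimori \cite{Is},
\begin{equation*}
\partial_ts=s\times(\partial_1^2s-\partial_2^2s)+\partial_2\ze\,\partial_1s+\partial_1\ze\,\partial_2s,\qquad\Delta\ze=2s\cdot(\partial_1s\times\partial_2s),
\end{equation*}
for a map $s$ into $\mathbb{S}^2$. For the Cauchy problem for this system, and for its variants with other coupling constants, see \cite{So}, \cite{KeNa}, \cite{Wa}, and \cite{ZhZh}.

We work in the setting of Bejenaru, Ionescu, and Kenig \cite{BeIoKe}. For $\mu=\pm1$ and $a,b\in\R^3$ let
\begin{equation*}
\eta_\mu=\mathrm{diag}(\mu,1,1),\qquad a\cdot_\mu b={}^ta\,\eta_\mu b,\qquad a\times_\mu b=\eta_\mu(a\times b).
\end{equation*}
The target $S_\mu$ is the component of $\{y:y\cdot_\mu y=\mu\}$ that contains ${}^t(1,0,0)$, so $S_1=\mathbb{S}^2$ and $S_{-1}=\mathbb{H}^2$. Let $K_m=\partial_m\Delta^{-1}$ be the Fourier multiplier on $\R^2$ with symbol $-i\xi_m/|\xi|^2$. Given $\ep=\pm1$, the initial-value problem for $s:\R^2\times I\to S_\mu$ is
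\begin{equation}\label{ivp}
\begin{cases}
\partial_ts=s\times_\mu(\partial_1^2s+\ep\partial_2^2s)+\ze_2\partial_1s-\ep\ze_1\partial_2s,\\
\ze_m=K_m[2\mu s\cdot_\mu(\partial_1s\times_\mu\partial_2s)],\qquad s(0)=f.
\end{cases}
\end{equation}
The choice $\ep=-1$ gives the Ishimori systems, and $\ep=1$ gives the incompressible spin fluid.

For an integer $k\geq4$ let $Z^k$ be the Zhidkov space \cite{Zh} of functions on $\R^2$ for which
\begin{equation*}
\|a\|_{Z^k}=\|a\|_{L^\infty}+\|\partial_1a\|_{H^{k-1}}+\|\partial_2a\|_{H^{k-1}}<\infty.
\end{equation*}
Let $\HH^{10}$ be the set of $S_\mu$-valued maps in $Z^{10}$, with the induced metric. For an open interval $I$, the class $C^3(I:\HH^{10})$ consists of the maps $s\in C(I:\HH^{10})\cap C^3(\R^2\times I)$ such that $\partial_t^js\in C(I:H^{10-2j})$, $j=1,2,3$. Finally, let $|Ds|^2=\sum_{m=1}^2\partial_ms\cdot_\mu\partial_ms$. The first main theorem of \cite{BeIoKe} is the following.

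\begin{theorem}\label{thm1}
Let $\mu,\ep\in\{-1,1\}$ and $f\in\HH^{10}$.

(a) The problem \eqref{ivp} has a solution $s\in C^3(I(f):\HH^{10})$, on an open interval $I(f)\ni0$, such that every solution in $C(I:\HH^{10})$, $0\in I$, is a restriction of $s$. Thus $(I(f),s)$ is the unique maximal solution.

(b) If $I_+(f)=I(f)\cap[0,\infty)$ is bounded, then $\||Ds|\|_{L^4(\R^2\times I_+(f))}=\infty$. The same holds for $I_-(f)=I(f)\cap(-\infty,0]$.
\end{theorem}

The second main theorem is stated in terms of two semidistances, $\dot{d}^1$ for data and $\dot{\rho}^1_J$ for maps on $\R^2\times J$. They compare the derivatives of two maps, written in Coulomb frames, in $L^2$ and in $L^\infty_tL^2_x\cap L^4_{x,t}$ respectively. The formulas are recalled in \eqref{dist}.

\begin{theorem}\label{thm2}
For every $N\geq0$ there is $\overline{\delta}(N)>0$ such that the following holds. Let $s,s'$ be the maximal solutions with data $f,f'\in\HH^{10}$, and let $J\subseteq I(f)$ be an open interval containing $0$. If
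\begin{equation*}
\||Df|\|_{L^2(\R^2)}+\||Ds|\|_{L^4(\R^2\times J)}\leq N\qquad\text{and}\qquad\dot{d}^1(f,f')\leq\overline{\delta}(N),
\end{equation*}
then $J\subseteq I(f')$ and $\dot{\rho}^1_J(s,s')\lesssim_N\dot{d}^1(f,f')$.
\end{theorem}

Taking $f$ constant and $J=\R$ gives global solutions whenever $\||Df'|\|_{L^2}$ is small. For $\ep=\mu=1$ this goes back to Chang and Pashaev \cite{ChPa}.

The only earlier proof of Theorems \ref{thm1} and \ref{thm2} that we know is the one in \cite{BeIoKe}, and we keep its general plan. One writes the derivatives of $s$ in a Coulomb frame, following Chang, Shatah, and Uhlenbeck \cite{ChShUh}. The resulting fields $\psi=(\psi_1,\psi_2)$ solve a Schr\"odinger system without magnetic terms, as was found in \cite{ChPa} and \cite{BeIoKe}. One solves this system and then recovers $s$ by integration, as in \cite{NaShVeZe} and \cite{BeIoKe}. From \cite{BeIoKe} we also take the identity \eqref{stress}, the bound \eqref{mass}, and the idea of propagating the compatibility condition by an $L^2$ energy estimate. The simplification comes from three changes.

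First, the only critical estimate that we need for solutions is one for the linearized equation (Lemma \ref{linear}). It holds because each term of the nonlinearity, cubic or quintic, is bounded in $L^{4/3}_{x,t}$ with three factors in $L^4_{x,t}$. Applied to $\psi'-\psi$ it gives stability. Applied to the derivatives of $\psi$, one order at a time, it gives the blow-up criterion. Thus we never need a nonlinear bound that is linear in the high Sobolev norm. This removes the Littlewood--Paley spaces, the frequency envelopes, and the mixed-norm product estimates of \cite[Section 3.1]{BeIoKe}.

Second, we write the Schr\"odinger system as a linear relation between the quantities which vanish when $\psi$ comes from a map; see \eqref{covariant}. We also define all three connection coefficients by the same formula, so our system differs from that of \cite{BeIoKe} on fields that do not come from a map. One commutator shows that the system is semilinear, and it is solved locally with no dispersive estimate. The compatibility conditions then follow from two Bianchi identities, with no need to retrace the derivation of the system. This use of the Bianchi identity is modeled on the classical argument for the Einstein equations \cite{Fo}.

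Third, we pass from maps to fields by the Poincar\'e lemma and back by the Frobenius theorem. In each direction a product rule transfers the regularity, in place of an elliptic bootstrap.

Apart from these two classical results and basic functional analysis, we use without proof only the Sobolev and Hardy--Littlewood--Sobolev inequalities and the Strichartz estimate \eqref{strichartz}.

Section \ref{gauge} sets up the modified spin system, and section \ref{modwell} contains its analysis. Theorems \ref{thm1} and \ref{thm2} are deduced in sections \ref{proof1} and \ref{proof2}. The Coulomb frame is constructed in appendix \ref{appendix}.

\section{The modified spin system}\label{gauge}

The indices $\alpha,\beta,\gamma$ range over $\{0,1,2\}$, with $\partial_0=\partial_t$, and $\cyc$ is the sum over the cyclic permutations $(\alpha,\beta,\gamma)$ of $(0,1,2)$. The indices $l,m$ range over $\{1,2\}$ and are raised by $a^l=\ep^{l+1}a_l$. An index that occurs once up and once down is summed; all other sums are written out. Thus $L:=\partial^l\partial_l=\partial_1^2+\ep\partial_2^2$. A \emph{polynomial map} between Banach spaces is a finite sum of bounded real-multilinear maps, restricted to the diagonal. Such a map is smooth, and Lipschitz on bounded sets.

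\begin{lemma}\label{products}
For integers $k\geq4$ and $0\leq j\leq k$ we have $H^k\subseteq Z^k\subseteq C_b^{k-2}$ and
\begin{equation*}
\|au\|_{H^j}\lesssim\|a\|_{Z^k}\|u\|_{H^j},\qquad\|K_l(uu')\|_{Z^{k+1}}\lesssim\|u\|_{H^k}\|u'\|_{H^k}.
\end{equation*}
\end{lemma}

\begin{proof}
The inclusions follow from $H^2\subseteq C_b$. Expand a derivative of $au$ of order at most $j$. If at most $k-2$ derivatives fall on $a$, put that factor in $L^\infty$. Otherwise put it in $L^2$; the other factor is then in $H^2\subseteq L^\infty$. This proves the first bound. In particular $h=uu'\in L^1\cap H^k$. Hence $\nabla K_lh\in H^k$, and $\|K_lh\|_{L^\infty}\lesssim\||\xi|^{-1}\widehat{h}\|_{L^1}\lesssim\|h\|_{L^1}+\|h\|_{H^1}$.
\end{proof}

By the lemma, the right-hand side of the equation in \eqref{ivp} is a polynomial map $Z^k\to H^{k-2}$ for $k=10,8,6$. For a solution $s\in C(I:\HH^{10})$ we obtain in turn that $\partial_ts$ belongs to $C(I:H^8)$, $C^1(I:H^6)$, and $C^2(I:H^4)$. Therefore
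\begin{equation}\label{upgrade}
\text{every solution in }C(I:\HH^{10})\text{ belongs to }C^3(I:\HH^{10}).
\end{equation}

\subsection{Frames}
Let $\GG$ be the identity component of the group of linear isometries of $(\R^3,\cdot_\mu)$. Its elements are the matrices with columns $(s,v,w)$, where $s\in S_\mu$, $v$ is a unit tangent vector at $s$, and $w=s\times_\mu v$. They have determinant $1$, and $v,w$ stay bounded when $s$ does. The Lie algebra of $\GG$ consists of the matrices
\begin{equation*}
U(z,a)=\begin{pmatrix}0&-\mu\Re z&-\mu\Im z\\ \Re z&0&-a\\ \Im z&a&0\end{pmatrix},\qquad z\in\mathbb{C},\ a\in\R.
\end{equation*}
A \emph{frame} of a map $s$ is a $C^2$ function $g=(s,v,w)$ with values in $\GG$. With $\ee=v+iw$, its fields and connection coefficients are $\psi_\alpha=\ee\cdot_\mu\partial_\alpha s$ and $A_\alpha=w\cdot_\mu\partial_\alpha v$; the products are extended complex-bilinearly. Equivalently,
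\begin{equation}\label{frame}
\partial_\alpha g=gU_\alpha,\qquad U_\alpha=U(\psi_\alpha,A_\alpha).
\end{equation}
In particular
\begin{equation}\label{eeq}
\partial_\alpha\ee=-\mu\psi_\alpha s-iA_\alpha\ee,\qquad|Ds|^2=|\psi_1|^2+|\psi_2|^2.
\end{equation}

For arbitrary $C^1$ functions $\psi_\alpha$ (complex) and $A_\alpha$ (real) on $\R^2\times I$, let
\begin{equation*}
\begin{gathered}
\DD_\alpha=\partial_\alpha+iA_\alpha,\qquad\DT_\alpha=\partial_\alpha-iA_\alpha,\qquad q_{\alpha\beta}=\mu\Im(\psi_\alpha\overline{\psi_\beta}),\\
F_{\alpha\beta}=\DD_\alpha\psi_\beta-\DD_\beta\psi_\alpha,\qquad G_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha-q_{\alpha\beta}.
\end{gathered}
\end{equation*}
The product rule $\partial_\alpha(a\overline{b})=(\DD_\alpha a)\overline{b}+a\overline{\DD_\alpha b}$ holds for $\DD$ and also for $\DT$. Multiplying matrices gives
\begin{equation*}
\partial_\alpha U_\beta-\partial_\beta U_\alpha+[U_\alpha,U_\beta]=U(F_{\alpha\beta},G_{\alpha\beta}).
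\end{equation*}
Since mixed derivatives of $g$ commute, every frame satisfies
\begin{equation}\label{flat}
F_{\alpha\beta}=0,\qquad G_{\alpha\beta}=0,\qquad\alpha,\beta=0,1,2.
\end{equation}
The converse is the Frobenius theorem \cite[Chapter VI]{Ha}: if $C^1$ functions $\psi_\alpha,A_\alpha$ satisfy \eqref{flat}, then \eqref{frame} has a unique $C^2$ solution $g:\R^2\times I\to\GG$ with a prescribed value at one point. The solution is global and stays in $\GG$ because, along any segment, \eqref{frame} is a linear ODE with coefficients in the Lie algebra.

For a frame of $s$, the first column of \eqref{frame} shows that
\begin{equation}\label{qs}
q_{\alpha\beta}=-\mu\det(s,\partial_\alpha s,\partial_\beta s)=-\mu s\cdot_\mu(\partial_\alpha s\times_\mu\partial_\beta s),
\end{equation}
which depends only on $s$. As in \cite{BeIoKe}, we call the frame a \emph{Coulomb frame} if
\begin{equation}\label{coulomb}
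A_\alpha=\sum_lK_lq_{l\alpha},\qquad\alpha=0,1,2.
\end{equation}
For a map defined on $\R^2$ we require this for $\alpha=1,2$. The next lemma serves both to construct such frames and to propagate \eqref{flat}.

\begin{lemma}\label{curl}
Let $q_{\alpha\beta}=-q_{\beta\alpha}$ be real functions, each a finite sum of products of two functions in $C(I:H^8)\cap C^1(I:H^6)$. Define $A_\alpha$ by \eqref{coulomb}, and let $\omega=\cyc\partial_\alpha q_{\beta\gamma}$. Then $A_\alpha\in C(I:Z^9)\cap C^1(I:Z^7)$, and the functions $G_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha-q_{\alpha\beta}$ are given by
\begin{equation}\label{G}
G_{12}=0,\qquad G_{20}=-K_1\omega,\qquad G_{01}=-K_2\omega.
\end{equation}
\end{lemma}

\begin{proof}
The regularity follows from Lemma \ref{products}. Since $\sum_lK_l\partial_l$ is the identity,
\begin{equation*}
G_{\alpha\beta}=-\sum_lK_l(\partial_\alpha q_{\beta l}+\partial_\beta q_{l\alpha}+\partial_lq_{\alpha\beta}).
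\end{equation*}
The bracket is totally antisymmetric in $(\alpha,\beta,l)$, which gives \eqref{G}.
\end{proof}

\begin{proposition}\label{existframe}
Every $s\in C^3(I:\HH^{10})$ has a Coulomb frame, and its fields satisfy $\psi_1,\psi_2\in C(I:H^9)$. The Coulomb frames of $s$ are exactly those obtained from this one by a substitution $\ee\to z\ee$, $\psi_\alpha\to z\psi_\alpha$, where $z$ is a constant with $|z|=1$.
\end{proposition}

The proof is in the appendix. Taking $s$ independent of $t$, we get the same statement for maps $f\in\HH^{10}$.

\subsection{The equations}
Suppose that $s\in C(I:\HH^{10})$ has a frame which satisfies \eqref{coulomb} for $\alpha=1,2$. By \eqref{qs} we have $\ze_1=-2A_2$ and $\ze_2=2A_1$, so the equation in \eqref{ivp} reads
\begin{equation*}
\partial_ts=s\times_\mu Ls+2A^l\partial_ls.
\end{equation*}
Both sides are real tangent vectors, so they agree if and only if their products with $\ee$ agree. We have $\ee\times_\mu s=i\ee$, and $\ee\cdot_\mu Ls=\DD^l\psi_l$ by \eqref{eeq}. The equation is therefore \emph{equivalent} to
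\begin{equation}\label{psi0}
\psi_0=i\DD^l\psi_l+2A^l\psi_l=i\DT^l\psi_l.
\end{equation}

Now let $\psi=(\psi_1,\psi_2)$ be any pair of functions in $H^9$. We regard the other quantities as functions of $\psi$, defined in the following order:
\begin{equation}\label{recipe}
A_1,A_2\text{ by \eqref{coulomb}},\qquad\psi_0\text{ by \eqref{psi0}},\qquad A_0\text{ by \eqref{coulomb}}.
\end{equation}
By Lemma \ref{products} these are polynomial maps from $H^9$ into $Z^{10}$, $H^8$, and $Z^9$ respectively. We call $\psi$ \emph{compatible} if $F_{12}=0$. The \emph{modified spin system} is
\begin{equation}\label{covariant}
F_{0m}=i\DT^lF_{lm},\qquad m=1,2.
\end{equation}

To see that this is a semilinear Schr\"odinger system, use \eqref{psi0} to write
\begin{equation*}
F_{0m}-i\DT^lF_{lm}=\DD_0\psi_m-i\DT^l\DD_l\psi_m-i[\DD_m,\DT_l]\psi^l.
\end{equation*}
Since $\DD$ and $\DT$ contain $A$ with opposite signs, no first-order terms appear:
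\begin{equation}\label{commute}
\DT^l\DD_l=L+i(\partial^lA_l)+A^lA_l,\qquad[\DD_m,\DT_l]=-i(\partial_mA_l+\partial_lA_m).
\end{equation}
Hence \eqref{covariant} is the same as
\begin{equation}\label{system}
\begin{split}
&\partial_t\psi-iL\psi=\NN(\psi),\\
&\NN_m(\psi)=i(A^lA_l-A_0)\psi_m-(\partial^lA_l)\psi_m+(\partial_mA_l+\partial_lA_m)\psi^l.
\end{split}
\end{equation}
For the fields of a frame both sides of \eqref{covariant} vanish, by \eqref{flat}. Together with Lemma \ref{products}, \eqref{upgrade}, and Proposition \ref{existframe}, this proves the following.

\begin{proposition}\label{summary}
The map $\NN:H^9\to H^9$ is polynomial. If $s\in C(I:\HH^{10})$ solves \eqref{ivp}, then in a Coulomb frame of $s$ the pair $\psi=(\psi_1,\psi_2)$ is a solution of \eqref{system} in $C(I:H^9)$, and $\psi_0,A_0,A_1,A_2$ are given by \eqref{recipe}.
\end{proposition}

\section{Regularity and stability of the modified spin system}\label{modwell}

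For an interval $J$ let $X(J)$ be the space of $u\in C(J:L^2)$ with
\begin{equation*}
\|u\|_{X(J)}=\|u\|_{L^\infty_tL^2_x(\R^2\times J)}+\|u\|_{L^4(\R^2\times J)}<\infty.
\end{equation*}
Lebesgue norms of a pair $\psi$ are those of $|\psi|=(|\psi_1|^2+|\psi_2|^2)^{1/2}$. This section proves two propositions.

\begin{proposition}\label{regular}
Let $\phi\in H^9$ be compatible.

(a) The system \eqref{system} has a solution $\psi\in C(I(\phi):H^9)$ with $\psi(0)=\phi$, on an open interval $I(\phi)$, such that every solution in $C(I:H^9)$ with these data is a restriction of $\psi$.

(b) The functions $\psi_\alpha,A_\alpha$ are $C^1$ and satisfy \eqref{flat} on $\R^2\times I(\phi)$.

(c) If $I_+(\phi)=I(\phi)\cap[0,\infty)$ is bounded, then $\|\psi\|_{L^4(\R^2\times I_+(\phi))}=\infty$. The same holds for negative times.
\end{proposition}

\begin{proposition}\label{stable}
For every $N\geq0$ there is $\overline{\delta}(N)>0$ such that the following holds. Let $\psi,\psi'$ be the maximal solutions with compatible data $\phi,\phi'\in H^9$, and let $J\subseteq I(\phi)$ be an interval containing $0$. If
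\begin{equation*}
\|\phi\|_{L^2}+\|\psi\|_{L^4(\R^2\times J)}\leq N\qquad\text{and}\qquad\delta:=\|\phi'-\phi\|_{L^2}\leq\overline{\delta}(N),
\end{equation*}
then $J\subseteq I(\phi')$ and $\|\psi'-\psi\|_{X(J)}\lesssim_N\delta$.
\end{proposition}

\subsection{Linear and nonlinear estimates}
For both signs of $\ep$, the group $e^{itL}$ is unitary and $\|e^{itL}\|_{L^1\to L^\infty}\lesssim|t|^{-1}$. This implies the Strichartz estimate (see \cite{GhSa} or \cite[Theorem 1.2]{KeTa}): if $u\in C(J:L^2)$, $t_0\in J$, and $\partial_tu-iLu=h_1+h_2$, then
\begin{equation}\label{strichartz}
\|u\|_{X(J)}\lesssim\|u(t_0)\|_{L^2}+\|h_1\|_{L^1_tL^2_x(\R^2\times J)}+\|h_2\|_{L^{4/3}(\R^2\times J)},
\end{equation}
with a constant independent of $J$.

The definition of $A_0$ contains a derivative of $\psi$. If $\psi$ is compatible, this derivative can be moved onto $K_l$. Indeed, \eqref{psi0}, the product rule, and $\DD_m\psi_l=\DD_l\psi_m$ give
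\begin{equation}\label{stress}
\begin{split}
q_{l0}&=-\mu\Re(\psi_l\overline{\DD^m\psi_m})+2A^mq_{lm}\\
&=-\mu\partial^m\Re(\psi_l\overline{\psi_m})+\frac{\mu}{2}\partial_l(\psi^m\overline{\psi_m})+2A^mq_{lm}.
\end{split}
\end{equation}
Let $\PP(\psi)$ be the expression obtained from $\NN(\psi)$ by using the last line for $q_{l0}$ in $A_0=\sum_lK_lq_{l0}$. Then $\PP(\psi)=\NN(\psi)$ for compatible $\psi$. Each component of $\PP(\psi)$ is a linear combination, with constant coefficients, of terms $T$ of the three types
\begin{equation}\label{types}
u_1\,K\partial(u_2u_3),\qquad u_1\,K(u_2u_4)\,K(u_3u_5),\qquad u_4\,K\big(u_1u_2\,K(u_3u_5)\big).
\end{equation}
Here each $u_j$ is one of the functions $\Re\psi_m,\Im\psi_m$, each $K$ is $K_1$ or $K_2$, and $\partial$ is $\partial_1$ or $\partial_2$.

The operator $K\partial$ is bounded on $L^2$. The kernel of $K$ is $O(|x|^{-1})$, so $K$ maps $L^{4/3}(\R^2)$ to $L^4(\R^2)$ by the Hardy--Littlewood--Sobolev inequality. In particular $\|K(uu')\|_{L^4}\lesssim\|u\|_{L^4}\|u'\|_{L^2}$. At a fixed time, put $u_1,u_2,u_3$ in $L^4$ and $u_4,u_5$ in $L^2$. The three products in \eqref{types} then lie in $L^4\cdot L^2$, $L^4\cdot L^4\cdot L^4$, and $L^2\cdot L^4$, hence in $L^{4/3}$. H\"older's inequality in $t$ gives, for arbitrary $u_j\in X(J)$,
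\begin{equation}\label{multilinear}
\|T\|_{L^{4/3}_{x,t}}\lesssim\prod_{j\leq3}\|u_j\|_{L^4_{x,t}}\prod_{j\geq4}\|u_j\|_{L^\infty_tL^2_x},
\end{equation}
where the last product is empty for the cubic terms. Thus $\PP$ is a polynomial map $X(J)\to L^{4/3}(\R^2\times J)$, with bounds independent of $J$. We write $d\PP(\psi)u$ for the part of $\PP(\psi+u)$ that is real-linear in $u$.

\begin{lemma}\label{linear}
Let $J\ni0$ be a compact interval and $\|\psi\|_{X(J)}\leq M$. If $u\in X(J)$ solves $\partial_tu-iLu=d\PP(\psi)u+h$, then
\begin{equation*}
\|u\|_{X(J)}\lesssim_M\|u(0)\|_{L^2}+\|h\|_{L^{4/3}(\R^2\times J)}.
\end{equation*}
\end{lemma}

\begin{proof}
Given $\theta>0$, divide $J$ into at most $2+(M/\theta)^4$ intervals $J'$, with $0$ among the endpoints, so that $\|\psi\|_{L^4(\R^2\times J')}\leq\theta$ on each. In every term of $d\PP(\psi)u$, at least two of $u_1,u_2,u_3$ are components of $\psi$. So \eqref{multilinear} gives
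\begin{equation*}
\|d\PP(\psi)u\|_{L^{4/3}(\R^2\times J')}\lesssim\theta^2(1+M^2)\|u\|_{X(J')}.
\end{equation*}
For $\theta=\theta(M)$ small this is absorbed in \eqref{strichartz}, and
\begin{equation*}
\|u\|_{X(J')}\lesssim\|u(t_0)\|_{L^2}+\|h\|_{L^{4/3}(\R^2\times J')}\qquad\text{for any }t_0\in J'.
\end{equation*}
Apply this to the intervals in succession, starting from $0$.
\end{proof}

The hypothesis of the lemma follows from an $L^4$ bound. Let $\psi\in C(J:H^9)$ solve \eqref{system}, with $0\in J$. The first term of $\NN_m$ is a purely imaginary multiple of $\psi_m$, so
\begin{equation*}
\Big|\frac{d}{dt}\|\psi\|_{L^2}^2\Big|\lesssim\sum_{l,m}\|\partial_lA_m\|_{L^2}\|\psi\|_{L^4}^2\lesssim\|\psi\|_{L^4}^4.
\end{equation*}
Therefore
\begin{equation}\label{mass}
\|\psi(0)\|_{L^2}+\|\psi\|_{L^4(\R^2\times J)}\leq N\qquad\text{implies}\qquad\|\psi\|_{X(J)}\lesssim N+N^2.
\end{equation}

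\subsection{Proof of Proposition \ref{regular} and Proposition \ref{stable}}

\begin{proof}[Proof of Proposition \ref{regular} (a)]
The group $e^{itL}$ is unitary on $H^9$, and $\NN$ is Lipschitz on bounded subsets of $H^9$. Picard iteration in Duhamel's formula gives local existence and uniqueness, for a time that depends only on a bound for $\|\phi\|_{H^9}$. Gluing local solutions gives the maximal solution. It also follows that
\begin{equation}\label{alternative}
\|\psi(t)\|_{H^9}\text{ is unbounded near any finite endpoint of }I(\phi).
\end{equation}
This last fact is used in part (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular} (b)]
Write $I=I(\phi)$. The equation gives $\psi\in C^1(I:H^7)$, so $\psi_\alpha\in C(I:H^8)\cap C^1(I:H^6)$ for all $\alpha$, by Lemma \ref{products}. Thus Lemma \ref{curl} applies, and $\psi_\alpha,A_\alpha$ are $C^1$. This regularity justifies the computations below, which involve only one time derivative. With $F=F_{12}$, the system \eqref{covariant} says that
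\begin{equation}\label{F0}
F_{20}=-i\DT_1F,\qquad F_{01}=-i\ep\DT_2F.
\end{equation}
We use the two Bianchi identities
\begin{equation}\label{bianchi}
\omega=\mu\Im\cyc F_{\alpha\beta}\overline{\psi_\gamma},\qquad\cyc\DD_\alpha F_{\beta\gamma}=i\cyc G_{\alpha\beta}\psi_\gamma.
\end{equation}
The first is the cyclic sum of $\partial_\alpha q_{\beta\gamma}=\mu\Im\big((\DD_\alpha\psi_\beta)\overline{\psi_\gamma}-(\DD_\alpha\psi_\gamma)\overline{\psi_\beta}\big)$. In the second, the left-hand side equals
\begin{equation*}
\cyc[\DD_\alpha,\DD_\beta]\psi_\gamma=i\cyc(G_{\alpha\beta}+q_{\alpha\beta})\psi_\gamma.
\end{equation*}
The sum $\cyc q_{\alpha\beta}\psi_\gamma$ vanishes, since it is $\mu$ times the determinant with the dependent rows $(\Im\psi_\alpha)$, $(\Re\psi_\alpha)$, $(\psi_\alpha)$.

Inserting \eqref{psi0} and \eqref{F0} in the first identity of \eqref{bianchi}, we find that $\omega$ is a divergence:
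\begin{equation}\label{omega}
\omega=-\mu\Re\big(F\,\overline{\DT^l\psi_l}+(\DT^lF)\overline{\psi_l}\big)=-\mu\partial^l\Re(F\overline{\psi_l}).
\end{equation}
Hence $\|K_m\omega\|_{L^2}\lesssim\|\psi\|_{L^\infty}\|F\|_{L^2}$. Inserting \eqref{F0} and \eqref{G} in the second identity gives
\begin{equation*}
\DD_0F-i\DD_l\DT^lF=-i\sum_m\psi_mK_m\omega.
\end{equation*}
As in \eqref{commute}, $\DD_l\DT^l=L-i(\partial^lA_l)+A^lA_l$. The functions $\psi$, $A_\alpha$, $\partial^lA_l$ are bounded on compact time intervals, so on such intervals $\|\partial_tF-iLF\|_{L^2}\leq C\|F\|_{L^2}$ and $|\frac{d}{dt}\|F\|_{L^2}^2|\leq2C\|F\|_{L^2}^2$. Since $F(0)=0$, Gronwall's inequality shows that $F=0$. The rest of \eqref{flat} follows from \eqref{F0}, \eqref{omega}, and \eqref{G}.
\end{proof}

By part (b), solutions with compatible data satisfy $\partial_t\psi-iL\psi=\PP(\psi)$.

\begin{proof}[Proof of Proposition \ref{regular} (c)]
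Assume that $\|\psi\|_{L^4(\R^2\times I_+(\phi))}<\infty$. For $J=[0,t_1]\subseteq I_+(\phi)$ and a spatial multi-index $\nu$ with $|\nu|\leq9$, we have $\partial_x^\nu\psi\in X(J)$, by \eqref{strichartz} with $h_1=\partial_x^\nu\NN(\psi)\in C(J:L^2)$. We show by induction on $|\nu|$ that $\|\partial_x^\nu\psi\|_{X(J)}$ is bounded independently of $t_1$.

For $\nu=0$ this is \eqref{mass}. For $|\nu|\geq1$ we apply the Leibniz rule to \eqref{types}, which is justified by mollification and \eqref{multilinear}. It gives
\begin{equation*}
(\partial_t-iL)\partial_x^\nu\psi=d\PP(\psi)\partial_x^\nu\psi+h_\nu,
\end{equation*}
where $h_\nu$ is a linear combination of terms \eqref{types} in which every $u_j$ is a derivative of order less than $|\nu|$ of a component of $\psi$. By \eqref{multilinear} and the induction hypothesis, $\|h_\nu\|_{L^{4/3}(\R^2\times J)}$ is bounded independently of $t_1$. Lemma \ref{linear} completes the induction.

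Thus $\|\psi(t)\|_{H^9}$ is bounded on $I_+(\phi)$, and $I_+(\phi)=[0,\infty)$ by \eqref{alternative}. Negative times are treated in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
By uniqueness we may assume $\delta>0$. We treat positive times; the other case is identical. The difference $u=\psi'-\psi$ solves
\begin{equation*}
\partial_tu-iLu=d\PP(\psi)u+h,\qquad h=\PP(\psi+u)-\PP(\psi)-d\PP(\psi)u,
\end{equation*}
and each term of $h$ has degree between $2$ and $5$ in $u$. For $t\in J\cap I_+(\phi')$ let $y(t)=\|u\|_{X([0,t])}$. This function is continuous and $y(0)=\delta$. By \eqref{mass}, \eqref{multilinear}, and Lemma \ref{linear}, there is $C=C(N)\geq1$ such that
\begin{equation*}
y\leq C(\delta+y^2+y^5).
\end{equation*}
Take $\overline{\delta}=(18C^2)^{-1}$. Then $y\leq3C\delta$ implies $y^2+y^5\leq2y^2\leq\delta$, and hence $y\leq2C\delta$. By continuity, $y\leq2C\delta$ on all of $J\cap I_+(\phi')$. In particular $\psi'\in L^4(\R^2\times(J\cap I_+(\phi')))$. By Proposition \ref{regular} (c), the right endpoint of $I(\phi')$ cannot lie in $J$. This proves both assertions.
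\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

Fix a Coulomb frame $g_0$ of $f$. Its fields $\phi=(\phi_1,\phi_2)$ belong to $H^9$ by Proposition \ref{existframe} and are compatible by \eqref{flat}. Let $\psi$ be the solution given by Proposition \ref{regular}, and set $I=I(f):=I(\phi)$.

\emph{Existence.} By Proposition \ref{regular} (b) and the Frobenius theorem, \eqref{frame} has a $C^2$ solution $g=(s,v,w):\R^2\times I\to\GG$ that agrees with $g_0$ at $x=0$, $t=0$. At time $0$, the functions $g$ and $g_0$ solve the same linear ODE along each ray from the origin. So $g(0)=g_0$, and in particular $s(0)=f$.

The frame $g_0$ is bounded because $f$ is. Since $\partial_tg=gU_0$ with $U_0\in C(I:L^\infty)$, it follows that $g\in C(I:L^\infty)$. The identity
\begin{equation*}
\partial_l(gu)=g(\partial_lu+U_lu),\qquad U_l\in C(I:Z^9),
\end{equation*}
and Lemma \ref{products} show, by induction on $j$, that multiplication by $g$ preserves $C(I:H^j)$ for $0\leq j\leq9$. Hence $\partial_ms=g\cdot{}^t(0,\Re\psi_m,\Im\psi_m)\in C(I:H^9)$, and $s\in C(I:\HH^{10})$.

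By \eqref{frame}, the fields and connection coefficients of the frame $g$ are $\psi_\alpha$ and $A_\alpha$. They satisfy \eqref{coulomb} and \eqref{psi0} by definition. Therefore $g$ is a Coulomb frame of $s$, and $s$ solves \eqref{ivp}. By \eqref{upgrade}, $s\in C^3(I:\HH^{10})$.

\emph{Uniqueness.} Let $s'\in C(I':\HH^{10})$ be any solution of \eqref{ivp}. A Coulomb frame $g'$ of $s'$ restricts at time $0$ to a Coulomb frame of $f$, so after a constant rotation $g'(0)=g_0$. By Propositions \ref{summary} and \ref{regular} (a), we have $I'\subseteq I$, and $g'$ has the same fields and connection coefficients as $g$. Thus $g$ and $g'$ solve the same ODE in $t$ with the same data, and $s'=s$ on $I'$. This proves part (a).

Part (b) is Proposition \ref{regular} (c), since $|Ds|=|\psi|$ by \eqref{eeq}.\qed

\section{Proof of Theorem \ref{thm2}}\label{proof2}

Let $\phi,\phi'$ be the fields of Coulomb frames of $f,f'\in\HH^{10}$, and let $\psi,\psi'$ be the fields of Coulomb frames of $s,s'\in C^3(J:\HH^{10})$. The semidistances of \cite[Section 5]{BeIoKe} are
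\begin{equation}\label{dist}
\begin{split}
\dot{d}^1(f,f')&=\inf_{|z|=1}\|z\phi-\phi'\|_{L^2},\\
\dot{\rho}^1_J(s,s')&=\inf_{|z|=1}\Big[\sum_m\|z\psi_m-\psi'_m\|^2_{L^\infty_tL^2_x(\R^2\times J)}\Big]^{1/2}\\
&\quad+\inf_{|z|=1}\Big[\sum_m\|z\psi_m-\psi'_m\|^2_{L^4(\R^2\times J)}\Big]^{1/2}.
\end{split}
\end{equation}
By Proposition \ref{existframe} they do not depend on the choice of the frames.

Let $f,f'$ be as in the theorem. The infimum defining $\dot{d}^1$ is attained, so after rotating the frame of $f$ we have $\|\phi-\phi'\|_{L^2}=\dot{d}^1(f,f')$. By section \ref{proof1}, $I(f)=I(\phi)$ and $I(f')=I(\phi')$, and the solutions $\psi,\psi'$ of \eqref{system} with data $\phi,\phi'$ are the fields of Coulomb frames of $s,s'$. Since $|\phi|=|Df|$ and $|\psi|=|Ds|$, Proposition \ref{stable} applies. It gives $J\subseteq I(f')$ and
\begin{equation*}
\dot{\rho}^1_J(s,s')\leq\sqrt{2}\,\|\psi-\psi'\|_{X(J)}\lesssim_N\dot{d}^1(f,f'),
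\end{equation*}
which proves the theorem.\qed

\appendix
\section{Proof of Proposition \ref{existframe}}\label{appendix}

As in \cite{NaShVeZe}, parallel transport of a unit tangent vector along the segments issuing from one point of $\R^2\times I$ gives a frame of $s$. It is $C^2$ because $s$ is $C^3$. Denote its complex vector by $\ee'$ and its connection coefficients by $A'_\alpha$. By \eqref{flat}, $q_{\alpha\beta}=\partial_\alpha A'_\beta-\partial_\beta A'_\alpha$, and therefore $\omega=0$.

Define $A_\alpha$ by \eqref{coulomb}. Lemma \ref{curl} applies, by \eqref{qs} and Lemma \ref{products}, and shows that also $q_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$. By the Poincar\'e lemma, $A_\alpha-A'_\alpha=\partial_\alpha\chi$ for a real $C^2$ function $\chi$. By \eqref{eeq}, the frame with $\ee=\exp(-i\chi)\ee'$ has connection coefficients $A_\alpha$, so it is a Coulomb frame. Any frame of $s$ is given by $z\ee$ for a function $z$ with $|z|=1$. Again by \eqref{eeq}, it has the same connection coefficients if and only if $z$ is constant.

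It remains to prove the regularity of the fields. On compact time intervals $\ee$ is bounded because $s$ is, and then $\partial_t\ee$ is bounded by \eqref{eeq}. So $\ee\in C(I:L^\infty)$. For a $\mathbb{C}^3$-valued function $Y$, \eqref{eeq} gives
\begin{equation*}
\partial_l(\ee\cdot_\mu Y)=\ee\cdot_\mu\big[\partial_lY-iA_lY-\mu(s\cdot_\mu Y)\partial_ls\big].
\end{equation*}
If $Y\in C(I:H^j)$ and $1\leq j\leq9$, the bracket belongs to $C(I:H^{j-1})$ by Lemma \ref{products}. By induction on $j$, the map $Y\mapsto\ee\cdot_\mu Y$ preserves $C(I:H^j)$ for $0\leq j\leq9$. Taking $Y=\partial_ms$ gives $\psi_m\in C(I:H^9)$.\qed

\end{document}
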